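\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ku}{\mathsf{Ku}}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\LO}{\mathbb{L}_{\mathcal{O}}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
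\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\half}{\frac{1}{2}}

\title[Minimal instanton sheaves of arbitrary rank]{Bridgeland stability of minimal instanton sheaves of arbitrary rank on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano threefold of Picard rank one, index two and degree $d$. Minimal instanton sheaves of rank $n$ form an open subset of the Bridgeland moduli space of class $n[\cI_l]$ in the Kuznetsov component of $X$. We prove that they fill this space if and only if $n<d$. When $d\geqslant2$ and $n\leqslant d+3$, we show that the only other stable object is a single complex of rank $d$. This range is optimal: stable sheaves with torsion exist in every rank $n\geqslant d+4$. We also obtain the optimal statement for $d=1$, which includes the remaining case in rank two.
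\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Faenzi \cite{Fa} and Kuznetsov \cite{Ku} extended the theory of instanton bundles from $\mathbb{P}^3$ to Fano threefolds. Let $X$ be a smooth complex Fano threefold of Picard rank one, index two and degree $d$, so that $1\leqslant d\leqslant5$. An instanton bundle of charge $n$ on $X$ is a stable rank two bundle $E$ with $c_1=0$, $c_2=n$ and $H^1(E(-1))=0$. The smallest possible charge is $2$, which equals the rank. We work with the following generalization.

\begin{defn}
A \emph{minimal instanton sheaf of rank $n$} is a Gieseker-semistable sheaf $E$ with $\ch(E)=(n,0,-n,0)$ and $H^1(E(-1))=0$. The moduli space of such sheaves is denoted by $M^{\mathrm{inst}}_n$.
\end{defn}

These sheaves belong to the Kuznetsov component, defined by
\[
\Db(X)=\langle\Ku(X),\cO_X,\cO_X(1)\rangle .
\]
Their numerical class is $n[\cI_l]$, where $l$ is a line. The stability conditions on $\Ku(X)$ of Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS} lie in one $\widetilde{\mathrm{GL}}_2^+(\mathbb{R})$-orbit $\cK$ \cite{PY}. Fix $\sigma\in\cK$, and let $M_\sigma(n)$ be the moduli space of $\sigma$-semistable objects of class $n[\cI_l]$.

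Qin \cite{Q} proved that $M^{\mathrm{inst}}_2\cong M_\sigma(2)$ when $d\geqslant3$. We compare the two spaces for all $d$ and $n$. One direction holds without restriction.

\begin{thm}\label{main1}
A minimal instanton sheaf is $\sigma$-semistable, and it is $\sigma$-stable if and only if it is Gieseker-stable. The resulting morphism $\iota_n\colon M^{\mathrm{inst}}_n\to M_\sigma(n)$ is an open immersion.
\end{thm}

In particular, the acyclic extension of every instanton bundle is $\sigma$-stable (Corollary \ref{acyclic}). The cases of charge at least $4$, and of charge $3$ with $d=1$, were left open in \cite{Q}. Our second result gives the exact range in which Qin's isomorphism holds.

\begin{thm}\label{main2}
The following are equivalent:
\begin{enumerate}
\item $\iota_n$ is an isomorphism;
\item every Gieseker-semistable sheaf $E$ with $\ch(E)=(n,0,-n,0)$ satisfies $H^1(E(-1))=0$;
\item $n<d$.
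\end{enumerate}
\end{thm}

Thus for $n<d$ the space $M_\sigma(n)$ is the whole Gieseker moduli space, and the vanishing hypothesis in \cite[Theorem 1.3]{Q} can be dropped.

At $n=d$ there is a stable complex $G$, the gluing object of \cite{FLZ}. When $d=1$ it belongs to a family of stable complexes $P_x$ indexed by $x\in X$. Both are defined in Section 2. Our main result determines how far these are the only exceptions. Put
\[
N=d+4\ \text{ if }d\geqslant2,\qquad N=3\ \text{ if }d=1.
\]

\begin{thm}\label{main3}
\begin{enumerate}
\item Let $n<N$. Up to even shifts, the $\sigma$-stable objects of class $n[\cI_l]$ are:
\begin{itemize}
\item the Gieseker-stable minimal instanton sheaves of rank $n$;
\item the object $G$, if $n=d\geqslant2$;
\item the objects $P_x$, if $n=d=1$.
\end{itemize}
\item For every $n\geqslant N$ there is a $\sigma$-stable sheaf of class $n[\cI_l]$ with nonzero torsion.
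\end{enumerate}
Hence $\iota_n$ identifies the two stable loci if and only if $n<N$ and $n\neq d$.
\end{thm}

For instance, if $d\geqslant2$ then $M_\sigma(d)$ compactifies $M^{\mathrm{inst}}_d$ by one point. If $d=1$, every stable object of class $2[\cI_l]$ is a minimal instanton sheaf. No generality assumption on $X$ is made.

The proof does not enumerate walls. Suppose that $E$ is a stable object of class $n[\cI_l]$ other than $G$ and the $P_x$, and that the part of $\cH^0(E)$ with negative slopes has first Chern class $-b<0$. Stability forces this part to have more than $b$ independent extensions with $\cO_X(1)$. The universal extensions then give
\[
n\geqslant db+2\min(d,2).
\]
This inequality holds in every rank (Proposition \ref{ineq}).

\subsection*{Other related work}
The case $n=1$ is due to Pertusi and Yang \cite{PY} for $d\geqslant2$, and to Petkovi\'c and Rota \cite{PR} for $d=1$. Liu and Zhang \cite{LZ} found Qin's isomorphism independently, and proved that $\iota_2$ is an open immersion for $d\leqslant2$. On cubic threefolds, the case $n=2$ goes back to \cite{LMS}, and the semistability of Ulrich bundles of all ranks is proved in \cite{FP}.

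The closest work is that of Feyzbakhsh, Liu and Zhang \cite{FLZ}, who classified the stable objects for $(d,n)=(2,2)$ and $(3,3)$. They also showed that acyclic extensions are tilt-stable at large volume. Theorem \ref{main1} is a large volume argument in the spirit of \cite{FP} and \cite{FLZ}; the new points are Theorems \ref{main2} and \ref{main3}. For $(d,n)=(5,2)$, the vanishing in Theorem \ref{main2} was conjectured in \cite[Conjecture 3.7]{Q1}. See also \cite{Va} for rank two sheaves on that threefold.

\section{Fano threefolds and minimal instanton sheaves}
\subsection{Numerical conventions}
Let $H$ be the ample generator of $\mathrm{Pic}(X)$, and write $\cO=\cO_X$. Then $\omega_X=\cO(-2)$ and $h^0(\cO(1))=d+2$. We write $\ch(F)=(r,c,s,t)$ in terms of $1$, $H$, a line and a point, and put $\mu=c/r$. The \emph{slopes} of a sheaf are its Harder--Narasimhan slopes, with $+\infty$ for torsion. Cohomology sheaves are denoted by $\cH^j$. Set
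\[
\delta(F)=-s-\frac{dc}{2},\qquad\varepsilon=\min(d,2),
\]
so that $N=d+2\varepsilon$. Riemann--Roch gives
\begin{equation}\label{RR}
\chi(F)-\chi(F(-1))=r-\delta(F),\qquad\delta(F(-1))=\delta(F)+dc.
\end{equation}
So $\delta$ is an integer, and $\delta=r$ on $\Ku(X)$. We have $\delta(\cO)=\delta(\cO(-1))=0$ and $\delta(\cO(1))=\delta(\cO(-2))=-d$. A torsion free sheaf satisfies $\delta(F)\geqslant\delta(F^{\vee\vee})$. For a slope-semistable torsion free sheaf, the Bogomolov inequality reads
\begin{equation}\label{BG}
\delta(F)\geqslant-\frac{dr}{2}\,\mu(\mu+1).
\end{equation}

A slope-stable reflexive sheaf with $\mu\geqslant0$ and a nonzero map to $\cO$ is isomorphic to $\cO$. Consequently, a reflexive subsheaf of a trivial bundle with $c=-1$ and without sections is slope-stable.

\begin{lem}\label{delta}
Let $F$ be a slope-stable sheaf with $-1<\mu(F)<0$.
\begin{enumerate}
\item If $c=-1$, then $\delta(F)\geqslant\min(r,d)$.
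\item In all cases $\delta(F)\geqslant\varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $F$ is reflexive.

(1) Suppose $\delta(F)<r$. As $H^0(F)=H^3(F(-1))=0$, formula (\ref{RR}) shows that $H^1(F(-1))\neq0$ or $H^2(F)\neq0$.

In the first case, take a nonsplit extension $0\to F\to F_1\to\cO(1)\to0$. A saturated subsheaf of $F_1$ with $c>0$ would meet $F$ trivially and split the extension. So $F_1$ is semistable of slope $0$.

In the second case, take a nonsplit extension $0\to\cO(-2)\to F_1\to F\to0$. All nonzero subsheaves of $F_1$ have $c<0$, and $\mu(F_1)\geqslant-1$. A torsion free quotient of slope less than $-1$ would therefore have $(r,c)=(1,-2)$, and would split the extension. So the slopes of $F_1$ lie in $[-1,0)$.

In both cases $\delta(F)-d=\delta(F_1)\geqslant0$ by (\ref{BG}).

(2) If $c=-1$ or $c=1-r$, apply (1) to $F$ or to $F^\vee(-1)$. Otherwise (\ref{BG}) gives $\delta(F)\geqslant d/2$, with equality only if $(r,c)=(4,-2)$. This leaves the case $d=2$, $(r,c,s)=(4,-2,1)$. It is excluded by \cite[Proposition 3.2]{Li}: for $d=2$, a slope-stable sheaf with $|\mu|\leqslant\half$ has $s\leqslant0$.
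\end{proof}

\subsection{Minimal instanton sheaves}
An object $F$ lies in $\Ku(X)$ if and only if $H^\bullet(F)=H^\bullet(F(-1))=0$. Let $E$ be Gieseker-semistable with $\ch(E)=(n,0,-n,0)$. Then $H^0$, $H^3$ and $\chi$ vanish for both $E$ and $E(-1)$, so $h^1=h^2$ for both.

\begin{lem}\label{inKu}
Every minimal instanton sheaf $E$ lies in $\Ku(X)$.
\end{lem}
\begin{proof}
We have $H^\bullet(E(-1))=0$, that is, $\RHom(E,\cO(-1))=0$. For a smooth $S\in|H|$ this gives
\[
H^2(E)^*\cong\Hom(E,\cO_S(-1)),\qquad U:=\Hom(E,\cO)\cong\Hom(E,\cO_S).
\]
The cokernel of $E\to U^*\otimes\cO$ has $c=0$. Its torsion free quotient is globally generated, hence trivial, hence zero by the definition of $U$. So the map is surjective in codimension one, and linearly independent maps $E\to\cO_S$ stay independent at the generic point of $S$. Multiplying a nonzero map $E\to\cO_S(-1)$ by two independent sections of $\cO_S(1)$ would contradict this. Thus $H^2(E)=0$.
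\end{proof}

\begin{lem}\label{vanishing}
Conditions (2) and (3) of Theorem \ref{main2} are equivalent.
\end{lem}
\begin{proof}
Suppose $H^1(E(-1))\neq0$. Then $H^2(E(-1))\neq0$, which gives a nonsplit extension $0\to\cO(-1)\to F\to E\to0$. Let $K\subset F$ be the largest subsheaf with $c=0$. It injects into $E$, so $\delta(K)\geqslant r(K)$. The quotient $F/K$ is slope-stable with $c=-1$. Its rank is at least $2$ because the extension is nonsplit. Since $\delta(F/K)\leqslant n-r(K)<r(F/K)$, Lemma \ref{delta} gives $n\geqslant\delta(F/K)\geqslant d$.

Conversely, let $C$ be a smooth intersection of two members of $|H|$. If $d\geqslant2$, let $E$ be the kernel of $H^0(\cO_C(1))\otimes\cO\to\cO_C(1)$. Its nonzero saturated subsheaves of slope $0$ all have $s=-d$, so it is Gieseker-stable. If $d=1$, let $E$ be the ideal of the disjoint union of $C$ and a point. In both cases $\ch(E)=(d,0,-d,0)$ and $H^1(E(-1))\neq0$. For $n>d$, add copies of $\cI_l$.
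\end{proof}

\subsection{Some objects of the Kuznetsov component}
Let $i^*$ and $i^!$ be the left and right adjoints of the inclusion $\Ku(X)\subset\Db(X)$. The functor $i^*$ kills $\cO$ and $\cO(1)$, while $i^!$ kills $\cO(-2)$ and $\cO(-1)$. Let $\LO$ be the left mutation through $\cO$, and put $Q=\LO(\cO(1))[-1]$. If $H^\bullet(F)=0$, then $\Ext^j(Q,F)=H^{j+1}(F(-1))$ and there are triangles
\begin{equation}\label{proj}
\begin{gathered}
\RHom(Q,F)\otimes Q\to F\to i^*F,\\
i^!F\to F\to\RHom(F,\cO(-1))^*\otimes\cO(-1).
\end{gathered}
\end{equation}
The sheaf $\cH^0(Q)$ is slope-stable with $(r,c)=(d+1,-1)$, and it equals $Q$ when $d\geqslant2$. The \emph{gluing object} $G=i^!Q$ has class $d[\cI_l]$ and fits into a triangle $\cO(-1)[1]\to G\to Q$. For $F\in\Ku(X)$ we get
\begin{equation}\label{homG}
\Hom(F,G)=\Hom(F,Q),\qquad\Hom(G,F)=\Hom(\cO(-1)[1],F).
\end{equation}
For $x\in X$ put $P_x=i^!\cO_x[-1]$. If $F\in\Ku(X)$ and $\cH^j(F)=0$ for $j>1$, then
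\begin{equation}\label{homP}
\Hom(F,P_x)=\Hom(\cH^1(F),\cO_x).
\end{equation}

Let $d=1$, and let $x_0$ be the base point of $|H|$. Then $\cH^1(Q)=\cO_{x_0}$, and $i^!\cH^0(Q)=0$ by the Koszul complex. So $P_{x_0}=G$. For $x\neq x_0$, the members of $|H|$ through $x$ cut out an integral curve $C$ of degree one and arithmetic genus one. Let $\cO_C(x)$ be the dual of the ideal of $x$ in $C$. The complex $[\cO\to\cO_C(x)]$ lies in $\Ku(X)$ and $i^!\cI_C=0$, so this complex is $P_x$ (compare \cite{PR}). Thus we have a triangle
\begin{equation}\label{Px}
\cI_C\to P_x\to\cO_x[-1].
\end{equation}

\section{Review on stability conditions}
\subsection{Tilt-stability}
Let $\Coh^\beta(X)$ be the tilt of $\Coh(X)$ at the slope $\beta$. For $\alpha>0$, the tilt slope on it is
\[
\mu_{\alpha,\beta}=\frac{\Lambda_{\alpha,\beta}}{d(c-\beta r)},\qquad\Lambda_{\alpha,\beta}=s-\beta dc+\frac d2(\beta^2-\alpha^2)r,
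\]
with value $+\infty$ when the denominator vanishes. Numerator and denominator both vanish only on zero-dimensional sheaves. The object $\cO(-1)[1]$ is tilt-stable for $\beta>-1$. We use two further standard facts, from \cite[Proposition 4.8]{BBF} and \cite[Lemma 4.3]{BMS}.
\begin{itemize}
\item[(T1)] A torsion free Gieseker-semistable sheaf with $\mu>\beta$ is tilt-semistable for $\alpha\gg0$.
\item[(T2)] An object that is tilt-semistable of finite slope $\nu$ at $(\alpha,\beta)$ stays in the tilted heart, and stays semistable, along the semicircle through $(\alpha,\beta)$ centered at $(0,\beta+\nu)$.
\end{itemize}
Let $\cT_{\alpha,\beta}$ (resp.\ $\cF_{\alpha,\beta}$) consist of the objects of $\Coh^\beta(X)$ whose Harder--Narasimhan tilt slopes are all positive (resp.\ all nonpositive).

\subsection{Stability conditions on the Kuznetsov component}
Put
\[
V=\{(\alpha,\beta):\alpha>0,\ \beta-\alpha\geqslant-1,\ \beta+\alpha<0\}.
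\]
The \emph{rotation functor} $\Rot=i^*(-\otimes\cO(1))$ is an autoequivalence of $\Ku(X)$, with inverse $i^!(-\otimes\cO(-1))$.

\begin{thm}[{\cite[Theorem 6.8]{BLMS}, \cite[Sections 3 and 5]{PY}}]\label{known}
For $(\alpha,\beta)\in V$, the heart $\cA(\alpha,\beta)=\langle\cF_{\alpha,\beta}[1],\cT_{\alpha,\beta}\rangle\cap\Ku(X)$ and the central charge $d(c-\beta r)+\sqrt{-1}\,\Lambda_{\alpha,\beta}$ define a stability condition on $\Ku(X)$. These all lie in one orbit $\cK$, which is preserved by $\Rot$. The heart $\cA(\alpha,-\half)$ does not depend on $\alpha$.
\end{thm}

The computation for $\Rot$ is written out in \cite{PY} for cubic threefolds and does not depend on the degree; see also \cite{FLZ} and \cite{PR}. It implies that $\Rot$ preserves stability, semistability and the order of phases.

We take for $\sigma$ the stability condition at a point of $V$ with $\beta=-\half$, and put $\cC=\cA(\alpha,-\half)[-1]$. Objects of $\cC$ have cohomology sheaves in degrees $-1,0,1$. We have
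\begin{equation}\label{Lambda}
\Lambda_{\alpha,-\half}=-\delta+\frac d2\Big(\frac14-\alpha^2\Big)r,
\end{equation}
which is a negative multiple of $r$ on $\Ku(X)$. So a nonzero object of $\cC$ has $r>0$, or $r=0$ and $c>0$. Moreover, $\sigma$-stability on $\cC$ is stability for the slope $c/r$.

Let $\cP\subset\cC$ be the finite length abelian category of semistable objects of slope $0$, and let $\phi_0$ be their phase. It contains $\cI_l$ \cite{PY}. Its objects of rank $n$ have class $n[\cI_l]$. They form an algebraic stack whose good moduli space is $M_\sigma(n)$, which is proper \cite{BLMNPS}, \cite{AHLH}.

\begin{lem}\label{rotation}
The functor $\Rot^{-1}$ sends semistable objects of $\cC$ of nonnegative slope into $\cC$, and sends $\cP$ to objects of slope $-1$. Each $P_x$ is a stable object of $\cC$ with $(r,c)=(d,1-d)$.
\end{lem}
\begin{proof}
For $F\in\Ku(X)$, (\ref{proj}) gives a triangle
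\begin{equation}\label{rot}
\Rot^{-1}F\to F(-1)\to\RHom(F,\cO)^*\otimes\cO(-1).
\end{equation}
By (\ref{RR}) we have $\chi(F,\cO)=-dc$. So $\Rot^{-1}$ acts by $(r,c)\mapsto(r+dc,\,c-r-dc)$. The stable object $\Rot^{-1}\cI_l$ has rank $1$ and cohomology sheaves in degrees $0$ and $1$, hence lies in $\cC$. If $F\in\cC$ is semistable of nonnegative slope, comparison of phases places $\Rot^{-1}F$ in $\cC$ or $\cC[1]$. Its rank is positive, so it lies in $\cC$.

Consider the object $E_x=i^!\cI_x$ studied in \cite{APR}. It is an extension of $\cI_x$ by $\cO(-1)[1]$ in $\Coh^{-\half}(X)$. Its $\cT_{\alpha,-\half}$-part $T$ lies in $\cA(\alpha,-\half)$, so $T$ has negative rank if it is nonzero. In that case $\cH^0(T)$ is torsion, because $\cH^{-1}(T)\subset\cO(-1)$. Then $T\subset\cO(-1)[1]\in\cF_{\alpha,-\half}$, which is absurd. Hence $E_x\in\cC$. It is stable since $(r,c)=(0,1)$. Finally, $\Rot^{-1}E_x=i^!(\cI_x(-1))=P_x$.
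\end{proof}

\begin{cor}\label{H1}
Let $F\in\cC$ be stable of nonnegative slope. Then $\cH^1(F)=0$, unless $d=1$ and $F\cong P_x$ for some $x$. Moreover, $\Hom(F',M[-1])=0$ for every semistable $F'$ of phase at least $\phi_0$ and every torsion free sheaf $M$.
\end{cor}
\begin{proof}
The first claim follows from (\ref{homP}) and Lemma \ref{rotation}. Since $\cH^1(P_x)=\cO_x$ when $d=1$, the sheaf $\cH^1(F')$ is torsion. Also $\cH^j(F')=0$ for $j>1$, and the second claim follows.
\end{proof}

\section{Bridgeland stability of minimal instanton sheaves}

\begin{prop}\label{stab}
Let $E\in\Ku(X)$ be a Gieseker-semistable sheaf with $-1<\mu(E)\leqslant0$. Then $E$ is a semistable object of $\cC$. If $\mu(E)=0$, its nonzero subobjects in $\cP$ are exactly its subsheaves with the same reduced Hilbert polynomial.
\end{prop}
\begin{proof}
Apply (T1) and then (T2). As $\alpha\to\infty$, the right endpoint of the semicircle tends to $\mu(E)$, and it is negative. So the semicircle meets $V$ near this endpoint. This gives $(\alpha,\beta)\in V$ at which $E$ is tilt-semistable of negative tilt slope. In particular $E[1]\in\cA(\alpha,\beta)$.

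Let $F[1]\subset E[1]$ be a nonzero subobject in $\cA(\alpha,\beta)$. Let $F^0\in\cF_{\alpha,\beta}$ and $F^1\in\cT_{\alpha,\beta}$ be the cohomology objects of $F$ in $\Coh^\beta(X)$. Then $F^0\subset E$, so the phase of $F^0[1]$ is at most that of $E[1]$. The central charge of $F^1$ has nonnegative real part, whereas that of $E[1]$ has negative real part. Hence the phase of $F[1]$ is at most that of $E[1]$, and equality forces $F^1$ to be a zero-dimensional sheaf. So $E$ is $\sigma$-semistable. Being a sheaf of positive rank, it lies in $\cC$.

Now let $\mu(E)=0$ and $0\neq F\subset E$ in $\cP$. Then $F^0$ is a sheaf with Chern character $(m,0,-m,\mathrm{length}\,F^1)$. The sheaf kernel of $F^0\to E$ has slopes at most $\beta<0$, and the image has $c\leqslant0$. So the kernel is zero. Gieseker-semistability now gives $F^1=0$, and $F$ is a subsheaf of the required kind.

Conversely, let $F$ be such a subsheaf. Then $H^1(F(-1))=H^0((E/F)(-1))=0$. By Lemma \ref{inKu}, $F$ and $E/F$ lie in $\Ku(X)$, hence in $\cP$.
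\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The statements on stability follow from Lemma \ref{inKu} and Proposition \ref{stab}. They also show that minimal instanton sheaves are closed under subobjects, quotients and extensions, both in $\cP$ and among Gieseker-semistable sheaves with their reduced Hilbert polynomial. So they form a common open substack of the two moduli stacks, which is a union of $S$-equivalence classes in each. By \cite[Remark 6.2 and Theorem 6.6]{Al}, its good moduli space is open in both moduli spaces.
\end{proof}

An instanton bundle $E$ of charge $n$ has an \emph{acyclic extension}
\[
0\to E\to\tilde E\to\cO^{\oplus n-2}\to0,
\]
with $\tilde E\in\Ku(X)$ \cite{Ku}. The bundle $\tilde E$ is Gieseker-stable by \cite[Corollary 6.5]{Q}. Theorem \ref{main1} therefore gives:

\begin{cor}\label{acyclic}
For every degree and every charge, the acyclic extension of an instanton bundle is $\sigma$-stable.
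\end{cor}

\section{Description of the moduli spaces $M_\sigma(n)$}
Let $F$ be a complex with $\cH^j(F)=0$ for $j>0$. Let $B(F)$ be the largest quotient of $\cH^0(F)$ whose slopes are all negative, and define $A(F)$ by the triangle
\[
A(F)\to F\to B(F).
\]
Then $B(F)$ is torsion free, and $\cH^0(A(F))$ has nonnegative slopes. We will bound $\delta$ on the two pieces separately.

Write $\cH^j_*$ for cohomology in $\Coh^{-\half}(X)$. The tilt slope of $\cO(-1)[1]$ at $(\alpha,-\half)$ is $\alpha^2-\frac14$. We define two classes of objects of $\Db(X)$ by the following conditions, required for all $0<\alpha<\half$:
\begin{itemize}
\item $F\in\cV$ if $\cH^j_*(F)=0$ for $j<0$ and all tilt slopes of $\cH^0_*(F)$ are at most $0$;
\item $F\in\cU$ if $\cH^j_*(F)=0$ for $j>1$ and all tilt slopes of $\cH^1_*(F)$ are at least $\alpha^2-\frac14$.
\end{itemize}
Both classes are closed under extensions and contain $\cC$ and $\cO(-1)$. The class $\cV$ contains every complex concentrated in positive degrees. The class $\cU$ contains $\cO$, all torsion sheaves and every complex concentrated in negative degrees. In particular, a quotient of a sheaf in $\cU$ is in $\cU$.

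\begin{lem}\label{UV}
\begin{enumerate}
\item Let $F\in\cV$ with $\cH^j(F)=0$ for $j>0$. Then $A=A(F)$ lies in $\cV\cap\Coh^{-\half}(X)$, and $c(A)\geqslant0$, $\delta(A)\geqslant0$.
\item A sheaf $M\in\cU$ with all slopes at most $-1$ has $\delta(M)\geqslant0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The object $A$ is an extension of $F$ by $B(F)[-1]$, so it lies in $\cV$. As $\cH^0(A)$ has nonnegative slopes, we get $A\in\Coh^{-\half}(X)$ and $c(A)\geqslant0$. Then $\Lambda_{\alpha,-\half}(A)\leqslant0$. Let $\alpha\to\half$ in (\ref{Lambda}).

(2) The object $M[1]=\cH^1_*(M)$ has tilt slope at least $\alpha^2-\frac14$. Let $\alpha\to\half$.
\end{proof}

\begin{lem}\label{basic}
Let $E\in\cC$ be semistable of nonnegative slope, with $\cH^1(E)=0$. Put $A=A(E)$, $B=B(E)$ and $b=-c(B)$. Then $B(-1)$ and $B^{\vee\vee}(-1)$ lie in $\cU$, and
\[
r(E)=\delta(A)+\delta(B(-1))+db\geqslant db.
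\]
\end{lem}
\begin{proof}
In the triangle (\ref{rot}) for $E$, the first term lies in $\cC$ by Lemma \ref{rotation}. The last term is a sum of objects $\cO(-1)[j]$ with $j\geqslant0$. Hence $E(-1)\in\cU$. Since $A(-1)[1]$ and torsion sheaves lie in $\cU$, so do $B(-1)$ and $B^{\vee\vee}(-1)$. The equality follows from (\ref{RR}), and the inequality from Lemma \ref{UV}.
\end{proof}

As a first application we recover the stability of the gluing object (compare \cite{FLZ}).

\begin{lem}\label{Gstable}
The object $G$ is a stable object of $\cP$.
\end{lem}
\begin{proof}
If $d=1$, then $G=P_{x_0}$ and Lemma \ref{rotation} applies. Let $d\geqslant2$, and choose $\alpha<\half$ with $\alpha-\half>\mu(Q)$. We claim that $Q\in\cF_{\alpha,-\half}$. A tilt-semistable subobject of $Q$ of positive tilt slope is a sheaf. By (T2) its slopes are at least $\alpha-\half$, so it has no nonzero map to $Q$. This proves the claim, and $G\in\cC$ follows.

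Suppose that $F\subset G$ is a proper stable subobject of nonnegative slope. Then $\cH^1(F)=0$ by Corollary \ref{H1}, and $\Hom(F,Q)\neq0$ by (\ref{homG}). So $B(F)\neq0$, and Lemma \ref{basic} gives $r(F)\geqslant d$. Thus $G/F$ has rank zero and $c(G/F)>0$. This contradicts $c(F)\geqslant0$.
\end{proof}

The next lemma is where stability, as opposed to semistability, is used.

\begin{lem}\label{key}
Let $E\in\cP$ be stable, with $\cH^1(E)=0$ and $E\ncong G$. Suppose that $B=B(E)$ is nonzero, and put $b=-c(B)$. Then $h^1(B'(-1))>b$ for $B'=B$ and for $B'=B^{\vee\vee}$.
\end{lem}
\begin{proof}
Put $A=A(E)$. For $j\geqslant2$ and $m\in\{0,1\}$ we have
\[
H^j(B(-m))=H^{j+1}(A(-m))=0,
\]
by Serre duality and because $\cH^0(A)$ has nonnegative slopes. The sheaf $B'/B$ has dimension at most one, and $B'$ has negative slopes. So $B'$ and $B'(-1)$ have cohomology only in degree one.

Put $k=h^1(B'(-1))$. The object $\tilde B=\LO B'$ is an extension of a trivial bundle by $B'$, hence a torsion free sheaf. By (\ref{proj}), $i^*B'$ is the cone of a map $Q^{\oplus k}\to\tilde B$. Define $A'$ by the triangle $A'\to E\to B'$, and put $I=i^*A'$. We obtain a triangle
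\begin{equation}\label{Itri}
I\to E\oplus Q^{\oplus k}\to\tilde B,\qquad c(I)=b-k.
\end{equation}
By Corollary \ref{H1} and (\ref{homG}), the induced map
\begin{equation}\label{inj}
\Hom(F,I)\to\Hom(F,E\oplus G^{\oplus k})
\end{equation}
is injective for every semistable $F$ of phase at least $\phi_0$. Hence all Harder--Narasimhan factors of $I$ have phase at most $\phi_0$.

On the other hand, $A'$ is an extension of $(B'/B)[-1]$ by $A$. Here $A\in\Coh^{-\half}(X)$ and $B'/B\in\cT_{\alpha,-\half}$. So $\Hom(I,F)=\Hom(A',F)=0$ for $F\in\cC[j]$ with $j<0$. Therefore $I$ lies in $\cC$ and its Harder--Narasimhan factors have nonpositive slope.

Suppose $k\leqslant b$. Then $I\in\cP$, and (\ref{inj}) shows that $I$ is a subobject of the semisimple object $E\oplus G^{\oplus k}$. The map $A'\to E$ is nonzero, since $E$ is not a summand of $B'$. So its adjoint $I\to E$ is nonzero. As $E\ncong G$, it follows that $I$ contains the summand $E$. By (\ref{Itri}), the map $E\to\tilde B$ is then zero. But on $\cH^0$ it has image $B\neq0$, a contradiction.
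\end{proof}

\begin{prop}\label{ineq}
Under the assumptions of Lemma \ref{key}, we have $r(E)\geqslant db+2\varepsilon$.
\end{prop}
\begin{proof}
By Lemma \ref{basic}, it is enough to show $\delta(A)\geqslant\varepsilon$ and $\delta(B(-1))\geqslant\varepsilon$.

By Serre duality, $\Ext^1(A,\cO(-1))$ has dimension $k=h^1(B(-1))>b$. Take the universal extension
\[
\cO(-1)^{\oplus k}\to A_1\to A.
\]
Then $A_1\in\cV$, $\Hom(A_1,\cO(-1))=0$ and $c(A_1)=b-k<0$. By Lemma \ref{UV}, $B(A_1)\neq0$.

Suppose that $B(A_1)$ has a slope-stable quotient $M$ with $\mu(M)\leqslant-1$. Since $\Hom(A,M)=0$, there is a nonzero map $\cO(-1)\to M$. This forces $M\cong\cO(-1)$, which is impossible. So the slopes of $B(A_1)$ lie in $(-1,0)$. Applying Lemma \ref{delta} to its slope-stable factors and Lemma \ref{UV} to $A_1$, we get
\[
\delta(A)=\delta(A_1)=\delta(A(A_1))+\delta(B(A_1))\geqslant\varepsilon.
\]

Next put $k'=h^1(B^{\vee\vee}(-1))>b$, and take the universal extension
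\[
0\to B^{\vee\vee}(-1)\to B_1\to\cO^{\oplus k'}\to0.
\]
The sheaf $B_1$ is reflexive, $H^0(B_1)=0$ and $c(B_1(1))=k'-b>0$. So the Harder--Narasimhan subsheaf $K\subset B_1$ collecting the slopes greater than $-1$ is nonzero. A saturated slope-stable subsheaf of $B_1$ with $\mu\geqslant0$ would map nontrivially to $\cO$. It would then be isomorphic to $\cO$, contrary to $H^0(B_1)=0$. So the slopes of $K$ lie in $(-1,0)$. The sheaf $B_1/K$ lies in $\cU$ and has slopes at most $-1$. By the same two lemmas,
\[
\delta(B(-1))\geqslant\delta(B_1)=\delta(K)+\delta(B_1/K)\geqslant\varepsilon.\qedhere
\]
\end{proof}

It remains to treat the case $b=0$.

\begin{prop}\label{bzero}
Let $E\in\cP$ be stable of rank $n$, with $\cH^1(E)=0$ and $B(E)=0$. If $d\geqslant2$ or $n\leqslant2$, then $E$ is a minimal instanton sheaf.
\end{prop}
\begin{proof}
We have $E=A(E)$ and $c(E)=0$. So $E$ is a sheaf with torsion of dimension at most one. The torsion vanishes because $E\in\cV$. Thus $E$ is slope-semistable. Suppose that it is not Gieseker-semistable. Let $F\subset E$ be the Harder--Narasimhan subsheaf collecting the factors whose reduced Hilbert polynomial exceeds that of $E$.

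\emph{Case $d\geqslant2$.} As $H^0(E/F)=0$, the sheaves $F$ and $F(-1)$ have cohomology only in degree two. The linear function
\[
\chi(F(m))-r(F)\chi(\cI_l(m))=(r(F)-\delta(F))(m+1)+h^2(F(-1))
\]
is positive for $m\gg0$. Hence $\delta(F)\leqslant r(F)$, and taking $m=0$ gives $h^2(F)>0$.

Choose a nonsplit extension $0\to\cO(-2)\to F_1\to F\to0$. Let $F_2\subset F_1$ collect the slopes greater than $-1$. The slopes of $F_1$ are nonpositive, $c(F_1)=-2$ and $\Hom(F_1,\cO(-2))=0$. So $F_1/F_2$ is zero or semistable of slope $-1$, and the slopes of $F_2$ are at least $-\frac23$. The linear form $\Lambda=r+c-\delta$ satisfies
\[
\Lambda(F)\geqslant0,\qquad\Lambda(\cO(-2))=d-1>0,\qquad\Lambda(F_1/F_2)\leqslant0,
\]
the last by (\ref{BG}). Hence $\Lambda(F_2)>0$.

Take $(\alpha,\beta)\in V$ with $\beta-\alpha=-1$ and $\beta+\alpha=-u$, where $u$ is slightly smaller than $2/d$. Then $\beta<-\frac23$. The form $\Lambda_{\alpha,\beta}$ is close to $\Lambda$, so $\Lambda_{\alpha,\beta}(F_2)>0$. The object $E\in\Coh^\beta(X)$ is $\sigma$-semistable and $\Lambda_{\alpha,\beta}(E)=n(du/2-1)<0$, so $E\in\cF_{\alpha,\beta}$. The map $F_2\to E$ has kernel inside $\cO(-2)$, and its cokernel has nonnegative slopes. It is therefore injective in $\Coh^\beta(X)$, a contradiction.

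\emph{Case $d=1$.} Here $n=2$, and $F=\cI_Y$ with $\deg Y\leqslant1$. Put $T=E^{\vee\vee}/E$, so that $\cO_Y\subset T$. Since $E\in\Ku(X)$, we have $Y\neq\emptyset$ and $H^0(T(-1))=0$. So $T$ is pure of dimension one, and $Y$ is an integral curve of degree one. It is not a line, since $F$ destabilizes $E$. Hence it is contracted by $|H|$, and it is one of the genus one curves $C$ in (\ref{Px}).

A reflexive sheaf of rank two has $c_3\geqslant0$. So $\chi(T(-1))=c_3(E^{\vee\vee})/2\geqslant0$, which forces $\chi(T(-1))=0$. Also $\deg T\leqslant2$ by (\ref{BG}). Let $T_1$ be the saturation of $\cO_C$ in $T$. If $\deg T=1$, then $T_1=T$. If $\deg T=2$, then $E^{\vee\vee}\cong\cO^{\oplus2}$, and $T/T_1$ is the structure sheaf of an integral curve of degree one. In both cases $\chi((T/T_1)(-1))\leqslant0$, and so $H^\bullet(T_1(-1))=0$.

It follows that $T_1=\cO_C(x)$ with $x\neq x_0$. We obtain a nonzero map
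\[
P_x=[\cO\to T_1]\longrightarrow[E^{\vee\vee}\to T]=E,
\]
which contradicts the stability of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(1)]
The listed objects are stable by Theorem \ref{main1} and Lemmas \ref{rotation} and \ref{Gstable}. Let $E\in\cP$ be stable of rank $n<N$, and not one of the listed complexes. Then $\cH^1(E)=0$ by Corollary \ref{H1}, and $B(E)=0$ by Proposition \ref{ineq}. By Proposition \ref{bzero} and Theorem \ref{main1}, $E$ is a Gieseker-stable minimal instanton sheaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $n<d$, all stable factors of an object of $\cP$ of rank $n$ are minimal instanton sheaves. So the open immersion $\iota_n$ is surjective. If $n\geqslant d$, its image misses $G\oplus\cI_l^{\oplus n-d}$. Lemma \ref{vanishing} completes the proof.
\end{proof}

\section{Stable sheaves with torsion}
In this section we prove Theorem \ref{main3}(2). We first construct examples in the ranks $N\leqslant n\leqslant d+4$, and then raise the rank by deformation.

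Fix a smooth $S\in|H|$. It is a del Pezzo surface with $K_S=-H$. Let $q$ be the class of a conic fibration on $S$. Take $(D,D')=(q,q)$. When $d=1$, we also allow $(D,D')=(H,H)$ and $(H,q)$. Put
\[
A=\cO_S(-D),\qquad L=\cO_S(H+D').
\]
The line bundles $\cO_S(D)$, $\cO_S(D')$ and $L$ have no higher cohomology, and the first two have two sections. The bundle $L$ is globally generated, with $h^0(L)=d+2+H\cdot D'$. Also $H^\bullet(\cO_S(-q))=0$.

The multiplication map $H^0(D)\otimes H^0(D')\to H^0(D+D')$ is injective if $D\neq D'$, and injective on symmetric tensors if $D=D'$. So there is a class
\[
\eta\in H^0(S,D+D')^*=\Ext^2_S(L,A)
\]
which gives a perfect pairing between $H^0(D)$ and $H^0(D')$. It defines a triangle $A\to\hat E\to L[-1]$ on $X$. The pairing is the connecting map $H^0(L(-1))\to H^2(A(-1))$, so $H^\bullet(\hat E(-1))=0$. Hence $E=\LO\hat E$ lies in $\Ku(X)$.

The only cohomology of $\hat E$ is $W=H^1(\hat E)$. It equals $H^0(L)$ if $D=q$, and $\ker\eta\subset H^0(L)$ if $D=H$. In both cases $W$ generates $L$, because evaluation at a point gives a degenerate pairing. Thus $E$ is a sheaf with an exact sequence
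\[
0\to A\to E\to W\otimes\cO\to L\to0.
\]
It has $c=0$. Its rank is $d+4$ for $(q,q)$, $3$ for $(H,H)$, and $4$ for $(H,q)$.

\begin{prop}\label{example}
The sheaf $E$ is $\sigma$-stable.
\end{prop}
\begin{proof}
Let $M=\ker(H^0(L)\otimes\cO\to L)$. This is a slope-stable bundle with $c=-1$ and rank greater than $d+1$. We have a triangle $\LO A\to E\to M$. Applying $i^!$ gives a triangle
\[
I\to E\to J\xrightarrow{f}I[1].
\]

\emph{Step 1: $I$ is a semistable object of $\cC$ with $c(I)=-1$.} The bundle
\[
K=\ker(\cO^{\oplus2}\to\cO_S(q))
\]
lies in $\Ku(X)$ and is slope-stable of slope $-\half$. By Proposition \ref{stab} it is semistable in $\cC$. Dualizing and using $K^\vee\cong K(1)$, we get $0\to\cO(-1)^{\oplus2}\to K\to\cO_S(-q)\to0$. So $I=K$ if $D=q$. If $D=H$, then $i^!A=0$ and
\[
I=i^!\cO[-1]=i^!(Q(-1))=\Rot^{-1}G.
\]
Lemma \ref{rotation} applies in this case.

\emph{Step 2: the phases of $J$ lie in $(\phi_0,\phi_0+1)$.} The upper bound follows from $\Hom(F,J)=\Hom(F,M)$ and Corollary \ref{H1}. Since $H^\bullet(M(-1))=\C^2[-1]$, (\ref{proj}) gives triangles
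\[
\cO(-1)^{\oplus2}[1]\to J\to M,\qquad G^{\oplus2}\to J\to i^*M.
\]
The object $i^*M=i^*L[-1]$ is $\Rot K$ if $D'=q$, and $\Rot G$ if $D'=H$. Both $K$ and $G$ have slope greater than $-1$. By Lemma \ref{rotation}, $i^*M$ is semistable of phase greater than $\phi_0$. So the only stable object of phase at most $\phi_0$ that could receive a nonzero map from $J$ is $G$. But $\Hom(J,G)=\Hom(M,\cH^0(Q))=0$ by slope-stability.

\emph{Step 3: $E\in\cP$.} Consider the heart of objects with phases in $(\phi_0,\phi_0+1]$. On it $c\geqslant0$, with equality exactly on $\cP[1]$. The objects $J$ and $I[1]$ lie in this heart, have $c=1$, and have no nonzero subobject in $\cP[1]$. The map $f$ is nonzero, since $J$ is not a sheaf and so is not a summand of $E$. Its image therefore has $c=1$. So $f$ is injective, and its cokernel $E[1]$ lies in $\cP[1]$.

\emph{Step 4: $E$ is stable.} Let $F\in\cP$ be stable of rank less than $N$. We claim that $\Hom(F,E)=0$. For $F=G$ this follows from (\ref{homG}). In the other cases of Theorem \ref{main3}(1) we have $\Hom(F,E)\subset\Hom(F,M)$. This group vanishes because $M$ is a slope-stable bundle of negative slope; for $F=P_x$, use (\ref{Px}). So a stable subobject of $E$ has rank at least $N$. This proves the proposition when $r(E)=N$.

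In the remaining cases, $d=1$ and $r(E)\leqslant5$. If $E$ were not stable, it would have a stable quotient $F$ of rank at most $2$. By (\ref{homP}), $F$ is not a $P_x$, so it is a minimal instanton sheaf. But then $\Hom(M,F)=\Hom(i^*M,F)=0$ and $\Hom(\LO A,F)=\Hom(A,F)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Proposition \ref{example} covers $N\leqslant n\leqslant d+4$. From now on take $D=D'=q$. Fix a line $l\not\subset S$ lying on another smooth member of $|H|$, so that $H^0(N_{l/X}(-2))=0$. By induction on $n\geqslant d+4$, we construct a stable sheaf $E_n\in\cP$ of rank $n$ containing $A$, such that $M_n=E_n/A$ satisfies
\begin{equation}\label{unobs}
\Ext^j(M_n\oplus\cI_l,\ A\oplus M_n\oplus\cI_l)=0\qquad(j=2,3).
\end{equation}

For $n=d+4$ take $E_n=E$ and $M_n=M$. Let $F$ be one of $A$, $M$, $\cI_l$. The groups $\Ext^3$ vanish by Serre duality and slopes. Since $H^\bullet(F)=0$, we have
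\[
\Ext^2(M,F)^*=\Hom(F,\cO_S(q-H)),\qquad\Ext^2(\cI_l,F)^*=\Hom(F,\cO_l(-2)).
\]
The divisors $2q-H$ and $q-H$ are not effective, since they meet the nef class $q$ negatively. Also $\Ext^1_X(L,L(-2))=0$. So the first group vanishes for all three choices of $F$. The second vanishes because $l\not\subset S$, $M|_l\cong\cO_l(-1)\oplus\cO_l^{\oplus d+3}$ and $H^0(N_{l/X}(-2))=0$.

Suppose that $E_n$ has been constructed. Consider the stack of pairs consisting of a sheaf $F\in\cP$ of rank $n+1$ and an injection $A\to F$. To deform a pair is to deform $F/A$ together with the extension class. By (\ref{unobs}) both are unobstructed at $E_n\oplus\cI_l$. So the stack is smooth there, and only one irreducible component $Z$ passes through this point.

We have $\chi(\cI_l,E_n)=-n$ and $\chi(M_n,\cI_l)=d+3-n<0$. Also $\Ext^1(M_n,\cI_l)$ injects into $\Ext^1(E_n,\cI_l)$. With (\ref{unobs}), this gives nonsplit extensions
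\[
0\to E_n\to E^+\to\cI_l\to0,\qquad0\to\cI_l\to E^-\to E_n\to0,
\]
the second pulled back from $M_n$. Both contain $A$. Scaling the extension classes shows that both pairs belong to $Z$.

In $\cP$, the only nonzero proper subobject of $E^+$ has rank $n$, and that of $E^-$ has rank $1$. Subobjects in $\cP$ specialize in families; this is the $\Theta$-reductivity of the moduli stack \cite{AHLH}. So the geometric generic point of $Z$ has no nonzero proper subobject, and a general member $E_{n+1}$ of $Z$ is stable. It satisfies (\ref{unobs}) by semicontinuity.
\end{proof}

\begin{rem}
We do not classify the stable objects of rank $n\geqslant N$. For $d\geqslant2$, Section 5 gives the following in every rank. A stable object $E\ncong G$ of $\cP$ has cohomology sheaves only in degrees $-1$ and $0$. It is a minimal instanton sheaf if and only if $B(E)=0$, and otherwise $-c(B(E))\leqslant(n-4)/d$.
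\end{rem}

\end{document}
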